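\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\cM}{\mathcal M}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fp}{{\mathbb F}_{p}}
\newcommand{\fpn}{{\mathbb F}_{p^n}}
\newcommand{\fpm}{{\mathbb F}_{p^m}}
\newcommand{\fthreen}{{\mathbb F}_{3^n}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\newcommand{\wt}{{\operatorname{wt}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\pagestyle{plain}

\title{A Short Proof of Bentness for Ternary Binomials and Trinomials in the Completed Class $\cM$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Helleseth, Kholosha and Spithaki found one family of binomials and two families of trinomials that are ternary (vectorial) bent functions
of degree four in the completed Maiorana-McFarland class. We derive these three theorems, for all the original parameters, from the
factorization of a difference of two squares. With $q=3^k$, a linear change of variables turns every binomial
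$\Tr^{4k}_k\big(a_1x^{2(q+1)}+a_2x^{(q+1)^2}\big)$ of their family into $\Tr^{2k}_k(uw^{2q+1})$, and the trinomials into $\Tr_k(uw^5)$ and
$uw^7$. Neither derivatives nor computer algebra are needed. It follows that the binomials on a given field are all equivalent, and we
settle an equivalence question left open by these authors.
\end{abstract}

\section{Introduction}
 \label{sec:intro}
Bent functions are the functions whose Fourier spectrum is flat. The Boolean notion is due to Rothaus \cite{Ro76}, and its extension to
larger alphabets to Kumar, Scholtz and Welch \cite{KuScWe85}. The Maiorana-McFarland (MMF) construction \cite{Mc73,Di74} supplies many
examples whose bentness is evident from their bivariate form. The same functions can be hard to recognize when they are given as traces of
univariate polynomials.

Let $p$ be an odd prime. For $l$ dividing $n$, write $\Tr^n_l$ for the trace from $\fpn$ to $\F_{p^l}$, and put $\Tr_n=\Tr^n_1$. The
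{\em Walsh coefficients} of $f:\fpn\to\fp$ are the sums
\[W_f(b)=\sum_{x\in\fpn}\omega^{f(x)-\Tr_n(bx)}\enspace,\qquad b\in\fpn,\quad\omega=e^{2\pi i/p}\enspace.\]
On any other $n$-dimensional space over $\fp$, the linear forms of that space take the place of $\Tr_n(bx)$. We call $f$ {\em bent} if all
these sums have modulus $p^{n/2}$, and {\em regular bent} if each is $p^{n/2}$ times a power of $\omega$. The {\em components} of a
vectorial function $F$ with values in $\F_{p^l}$ are the functions $\Tr_l(\lambda F)$ with $\lambda\in\F_{p^l}^*$, and $F$ is bent when
they all are. The {\em algebraic degree} of a function is the total degree of its reduced polynomial expression in coordinates over $\fp$;
{\em quartic} means degree four. For $0<d<p^n$, the power map $x^d$ on $\fpn$ is well known to have algebraic degree $\wt(d)$, the sum of
the base-$p$ digits of $d$.

\begin{definition}
Functions $F$ and $G$ are {\em linearly equivalent} if $G=F\circ L$ for an $\fp$-linear bijection $L$ between their domains.
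\end{definition}

This is a special case of extended-affine (EA) equivalence, which allows affine bijections on both sides and the addition of an affine
map. A linear equivalence keeps the algebraic degree and only permutes the Walsh coefficients of each component, so it preserves bentness
and regularity.

In odd characteristic, few families of non-quadratic bent functions with a short trace form are known. They include functions with Dillon
exponents \cite{HeKh06}, the Coulter-Matthews monomials \cite{CoMa97} and the binomials of \cite{HeKh10}; see the survey \cite{Mei22}.
Helleseth, Kholosha and Spithaki \cite[Theorems~3--5]{HeKhSp25} added three ternary quartic families. For each family they find a subspace
$V$ of half dimension, show that the function is affine on the cosets of $V$, and check that its derivatives along $V$ are balanced. A
criterion \cite[Theorem~1]{HeKhSp25} then gives bentness. For the binomials and the first trinomial family, this takes a technical lemma
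on $V$, an expansion done by computer algebra, and a case analysis. We know of no other proofs of these theorems.

Here we show that, once the variable is multiplied by a suitable constant, every function in the three families has the form
\begin{equation}
 \label{eq:form}
\Tr^n_l\big(\theta y^2(y\pm\bar y)^{d-1}\big)\enspace,\qquad\mbox{where}\quad\bar y=y^{p^{n/2}},\quad\bar\theta=-\theta\enspace,
\end{equation}
with $d=2\cdot 3^k+1$, $5$ or $7$. Factoring $y^2-\bar y^2$ identifies (\ref{eq:form}) with the trace of $uw^d$. Bentness, regularity,
the degree and membership in the completed MMF class all follow at once.

Exposing an MMF structure by coordinates over a subfield is an established method. For binary monomials, including the exponent
$(2^k+1)^2$, see Leander \cite{Le06} and Charpin and Kyureghyan \cite{ChKy08}. In \cite[Sections~3 and~6]{HeKhSp25} it is carried out,
with four coordinates, for a few particular binomials with $k$ odd. Our coordinates $y+\bar y$ and $(y-\bar y)/\theta$ are standard too.
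The corresponding splitting of the field is used in the proof of \cite[Theorem~5]{HeKhSp25}, and Kholosha and Pal \cite{KhPa26} use them to
write MMF functions in univariate form. The three power permutations $w^d$ already occur in the derivatives computed in \cite{HeKhSp25}.
Our contribution is the rescaling that leads to (\ref{eq:form}), and the resulting normal forms.

Section~\ref{sec:fact} treats the functions (\ref{eq:form}). The theorem on binomials is proved in Section~\ref{sec:binom} and the two
theorems on trinomials in Section~\ref{sec:trinom}. Section~\ref{sec:equiv}, which is not needed for these proofs, answers the equivalence
question raised in \cite{HeKhSp25}. No result of \cite{HeKhSp25} is used in any proof.

\section{Proving Bentness by a Difference of Squares}
 \label{sec:fact}
In this section, $p$ is any odd prime and $n=2m$. We recall the MMF construction and then prove the lemma that serves for all three
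families.

\begin{definition}
The class $\cM$ consists of the functions $\Tr_m(u\psi(w))+h(w)$ on $\fpm\times\fpm$, where $\psi$ permutes $\fpm$ and $h:\fpm\to\fp$ is
arbitrary. The {\em completed class $\cM$} consists of all functions EA-equivalent to one of these.
\end{definition}

We only need the following classical special case.

\begin{proposition}
 \label{pr:MM}
If $0<d<p^m$ and $\gcd(d,p^m-1)=1$, then $\Tr_m(uw^d)$ is a regular bent function in $\cM$ of algebraic degree $1+\wt(d)$.
\end{proposition}

\begin{proof}
The map $w\mapsto w^d$ permutes $\fpm$. For $b,c\in\fpm$, summation over $u$ gives
\[\sum_{u,w\in\fpm}\omega^{\Tr_m(uw^d-bu-cw)}=p^m\sum_{w:\ w^d=b}\omega^{-\Tr_m(cw)}\enspace,\]
and the last sum has exactly one term. For the degree, expand $u=\sum u_ie_i$ in a basis over $\fp$. Then
$\Tr_m(uw^d)=\sum u_i\Tr_m(e_iw^d)$. The functions $\Tr_m(e_iw^d)$ are the coordinates of $w^d$ in the dual basis, so their largest degree
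is $\wt(d)$.\qed
\end{proof}

For $y\in\fpn$, put $\bar y=y^{p^m}$. Call $\theta\in\fpn$ {\em skew} if $\theta\neq 0$ and $\bar\theta=-\theta$. For example,
$\xi^{(p^m+1)/2}$ is skew for every primitive element $\xi$ of $\fpn$. Odd powers of a skew element are skew, and even powers lie in
$\fpm^*$.

\begin{lemma}
 \label{le:main}
Let $l$ divide $m$, let $\theta$ be skew, $\eps=\pm1$, and let $d$ be odd with $0<d<p^m$. Then the function
\[G(y)=\Tr^n_l\big(\theta y^2(y+\eps\bar y)^{d-1}\big)\]
on $\fpn$ is linearly equivalent to $\Tr^m_l(uw^d)$ on $\fpm\times\fpm$. If $\gcd(d,p^m-1)=1$, then every component of $G$ is a regular
bent function of degree $1+\wt(d)$ in the completed class $\cM$.
\end{lemma}

\begin{proof}
The elements $s=y+\bar y$ and $t=(y-\bar y)/\theta$ lie in $\fpm$, and $2y=s+\theta t$. Hence $y\mapsto(s,t)$ is a linear bijection onto
$\fpm\times\fpm$. Since $d-1$ is even, $(y+\eps\bar y)^{d-1}$ lies in $\fpm$, and therefore
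\[\Tr^n_m\big(\theta y^2(y+\eps\bar y)^{d-1}\big)=\theta(y^2-\bar y^2)(y+\eps\bar y)^{d-1}=
\begin{cases}
\theta^2\,t\,s^d&\mbox{if }\eps=1,\\
\theta^{d+1}s\,t^d&\mbox{if }\eps=-1.
\end{cases}\]
Take $(u,w)=(\theta^2t,s)$ or $(u,w)=(\theta^{d+1}s,t)$, respectively, and apply $\Tr^m_l$ to get $G(y)=\Tr^m_l(uw^d)$. The components of
$G$ are $\Tr_m(\lambda uw^d)$ with $\lambda\in\F_{p^l}^*$. Absorb $\lambda$ into $u$ and use Proposition~\ref{pr:MM}.\qed
\end{proof}

\section{Binomial Vectorial Bent Functions (case $n=4k$)}
 \label{sec:binom}
In this section, $q=3^k$, $n=4k$ and $m=2k$, so that $\bar y=y^{q^2}$. Here and below, $I\in\fthreen$ satisfies $I^2=-1$. Following
\cite{HeKhSp25}, we attach to a nonsquare $a_1\in\fthreen$ the two coefficients
\begin{equation}
 \label{eq:a2}
a_2=\pm I^ka_1^{(q+1)/2}\big((-1)^kr+r^{-1}\big)\enspace,\qquad\mbox{where}\quad r=a_1^{(q-1)(q^2+1)/4}\enspace.
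\end{equation}
The first step is to see what this formula means after rescaling.

\begin{lemma}
 \label{le:coef}
Every nonsquare $a_1\in\fthreen$ can be written as $a_1=A\beta^{2(q+1)}$ with $A$ skew and $\beta\in\fthreen^*$. For any such $A$ and
$\beta$, the values (\ref{eq:a2}) are
\[a_2=\pm(A+A^q)\beta^{(q+1)^2}\enspace.\]
\end{lemma}

\begin{proof}
Write $a_1=\xi^e$ with $\xi$ primitive and $e$ odd. The number $h=(q^2+1)/2$ is odd and congruent to $1$ modulo $q+1$, so it is coprime to
$2(q+1)$. Thus $e=ih+2j(q+1)$ for some integers $i$ and $j$, and $i$ must be odd. Take $A=\xi^{ih}$ and $\beta=\xi^j$.

For the second claim, note that $A^{q^2+1}=-A^2$ and $(q-1)/2\equiv k\pmod 2$. Hence
\[r^2=(-A^2)^{(q-1)/2}\beta^{q^4-1}=(-1)^kA^{q-1}\enspace,\]
and squaring (\ref{eq:a2}) gives
\[a_2^2=a_1^{q+1}\big(A^{q-1}+2+A^{1-q}\big)=(A+A^q)^2\beta^{2(q+1)^2}\enspace,\]
as required.\qed
\end{proof}

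The following theorem is \cite[Theorem~3]{HeKhSp25} together with a normal form.

\begin{theorem}
 \label{th:binom}
Let $k\geq 1$, $n=4k$ and $q=3^k$. Let $a_1$ be any nonsquare in $\fthreen$, and let $a_2$ be given by (\ref{eq:a2}) with either sign. Then
\begin{equation}
 \label{eq:binom}
F(x)=\Tr^n_k\left(a_1x^{2(q+1)}+a_2x^{(q+1)^2}\right)
\end{equation}
is linearly equivalent to $\Tr^{2k}_k(uw^{2q+1})$ on $\F_{q^2}\times\F_{q^2}$. It is a quartic vectorial bent function, and each of its
components is regular and lies in the completed class $\cM$.
\end{theorem}

\begin{proof}
Take $A$ and $\beta$ from Lemma~\ref{le:coef} and put $y=\beta x$. For some $\eps=\pm1$,
\[F(x)=\Tr^n_k\left(Ay^{2(q+1)}+\eps(A+A^q)y^{(q+1)^2}\right)\enspace.\]
Let $\theta=(A-A^q)/2$. From $A^{q^2}=-A$ we get $\bar\theta=-\theta$, $2\theta^q=A+A^q$ and $\theta+\theta^q=A$. In particular
$\theta\neq 0$, so $\theta$ is skew. Now
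\begin{align*}
\Tr^n_k\big(\theta y^2(y+\eps\bar y)^{2q}\big)
&=\Tr^n_k\left(\theta y^{2+2q}+2\eps\theta y^{2+q+q^3}+\theta y^{2+2q^3}\right)\\
&=\Tr^n_k\left((\theta+\theta^q)y^{2(q+1)}+2\eps\theta^qy^{(q+1)^2}\right)=F(x)\enspace,
\end{align*}
where the second equality comes from raising the last two terms to the power $q$, which does not change their trace.

Apply Lemma~\ref{le:main} with $l=k$ and $d=2q+1<q^2$. We have $\wt(d)=3$. Also $\gcd(d,q^2-1)=1$, because $(2q-1)d-4(q^2-1)=3$ and $3$
does not divide $d$.\qed
\end{proof}

\begin{note}
The argument is not tied to characteristic three. Let $q=p^k$ for any odd prime $p$, and replace the exponent $k$ in $I^k$ and $(-1)^k$ by
$(q-1)/2$. The proofs of Lemma~\ref{le:coef} and Theorem~\ref{th:binom} then remain valid as long as $3$ does not divide $2q+1$. So
(\ref{eq:binom}) gives quartic vectorial bent binomials on $\F_{q^4}$ for every odd prime power $q\not\equiv 1\pmod 3$.
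\end{note}

\section{Trinomial Bent Functions (case $n=2k$)}
 \label{sec:trinom}
In this section, $q=3^k$, $n=2k$ and $m=k$, so that $\bar y=y^q$. We fix an arbitrary primitive element $\xi$ of $\fthreen$ and the skew
element $A=\xi^{(q+1)/2}$. The two theorems below are \cite[Theorems~4 and~5]{HeKhSp25}, again with normal forms added.

\begin{theorem}
 \label{th:trinom1}
Let $n=2k$, where $k>1$ and $4\nmid k$. Put $a_3=1$ for $k$ odd and $a_3=\xi$ for $k$ even, and let $a_1=a_3^{q+2}$ and
$a_2=\pm Ia_3^{(q+5)/2}$ with either sign. Then
\[f(x)=\Tr_n\left(a_1x^{2(q+2)}+a_2x^{q+5}+a_3x^2\right)\]
is linearly equivalent to $\Tr_k(uw^5)$ on $\F_q\times\F_q$. It is quartic, regular bent, and lies in the completed class $\cM$.
\end{theorem}

\begin{proof}
Cubing the last term does not change its absolute trace, so $f$ is the component $\Tr_k(F)$ of
\begin{equation}
 \label{eq:lift}
F(x)=\Tr^n_k\left(X^{q+2}\pm IX^{(q+5)/2}+X^3\right)\enspace,\qquad X=a_3x^2\enspace.
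\end{equation}
The number $(q+1)/2$ is even for $k$ odd and odd for $k$ even. Hence $a_3/A$ is a square $\beta^2$, and $X=Ay^2$ with $y=\beta x$. From
$A^{q-1}=-1$ we get $A^{q+2}=-A^3$ and $IA^{(q-1)/2}=\pm1$. So for some $\eps=\pm1$,
\[F(x)=\Tr^n_k\big(A^3(y^6+\eps y^5\bar y-y^4\bar y^2)\big)\enspace.\]
In characteristic three,
\[y^2(y+\eps\bar y)^4=(y^6+\eps y^5\bar y-y^4\bar y^2)+(y^4\bar y^2+\eps y^3\bar y^3+y^2\bar y^4)\enspace.\]
The last bracket lies in $\F_q$ and $\Tr^n_k(A^3)=0$, whence
\[F(x)=\Tr^n_k\big(A^3y^2(y+\eps\bar y)^4\big)\enspace.\]
Apply Lemma~\ref{le:main} with $l=k$, $\theta=A^3$ and $d=5<q$. We have $\wt(5)=3$, and $\gcd(5,q-1)=1$ because $3$ has order $4$
modulo $5$.\qed
\end{proof}

\begin{note}
The proof shows that the whole vectorial trinomial (\ref{eq:lift}), and not just its component $f$, is bent.
\end{note}

\begin{theorem}
 \label{th:trinom2}
Let $n=2k$, where $k>1$ and $6\nmid k$. Then
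\[F(x)=\Tr^n_k\left(A\big(x^{2(3q+1)}+x^{3q+5}+x^8\big)\right)\]
is linearly equivalent to $uw^7$ on $\F_q\times\F_q$. It is a quartic vectorial bent function, and each of its components is regular and
lies in the completed class $\cM$.
\end{theorem}

\begin{proof}
In characteristic three,
\[x^{2(3q+1)}+x^{3q+5}+x^8=x^2(\bar x^6+\bar x^3x^3+x^6)=x^2(x-\bar x)^6\enspace.\]
Apply Lemma~\ref{le:main} with $l=k$, $\theta=A$ and $d=7<q$. We have $\wt(7)=3$, and $\gcd(7,q-1)=1$ because $3$ has order $6$
modulo $7$.\qed
\end{proof}

\section{Equivalence of the Binomials and Exceptional Polynomials}
 \label{sec:equiv}
In this section, we return to $n=4k$ and draw some consequences of the normal form. In \cite[Section~4]{HeKhSp25}, the number of
EA-inequivalent components of the binomials is bounded by $2$, $6$, $6$ and $22$ for $n=4$, $8$, $12$ and $16$. By
Theorem~\ref{th:binom}, this number is always one.

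\begin{corollary}
For fixed $k$, the functions of Theorem~\ref{th:binom} are pairwise linearly equivalent. All their components are linearly equivalent to
$\Tr_{2k}(uw^{2q+1})$.
\end{corollary}

One further binomial is shown to be bent in \cite[Theorem~2]{HeKhSp25} by a separate computation of its Walsh transform. Its
EA-equivalence to a member of the general family was checked there in small dimensions and left open in general. In fact, it is itself a
member.

\begin{proposition}
Let $k\equiv 3\pmod 4$ and let $a\in\F_{81}$ satisfy $a^4+a=1$. Then $(a_1,a_2)=(a,a^{-1})$ satisfies the hypotheses of
Theorem~\ref{th:binom}.
\end{proposition}

\begin{proof}
Put $b=a^{10}$. From $a^4=1-a$ we get
\[b=a^2(1-a)^2=a^3+a^2-a+1\enspace,\qquad b^2=(1-a)^5=-a^3-a^2+a=1-b\enspace.\]
Thus $b+1=b^{-1}$ and $a^{40}=(1-b)^2=-1$. So $a$ is a nonsquare in $\F_{81}$, and also in its odd-degree extension $\fthreen$. Since
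$q\equiv 27$ and $q^2\equiv 9\pmod{80}$, taking $a_1=a$ in (\ref{eq:a2}) gives $r^2=b^{(q-1)/2}=b^{13}=-b$. The square of the right-hand
side of (\ref{eq:a2}) is therefore
\[a^{28}(b+2+b^{-1})=a^{28}b^{-1}(b+1)^2=a^{28}b^{-3}=a^{-2}\enspace,\]
so one choice of sign gives $a_2=a^{-1}$.\qed
\end{proof}

Finally, particular binomials with $k$ odd are represented in \cite[Sections~3 and~6]{HeKhSp25} by four-variable polynomials over $\F_q$
that do not depend on $k$, called {\em exceptional} there. A single such polynomial represents the entire family.

\begin{corollary}
For odd $k$, every function of Theorem~\ref{th:binom} is linearly equivalent to $(u_0w_0+u_1w_1)(w_0^2+w_1^2)$ on $\F_q^4$.
\end{corollary}

\begin{proof}
Here $I^q=-I$, so we can write $2u=u_0+u_1I$ and $w=w_0+w_1I$ with $u_i,w_i\in\F_q$. Then
\[\Tr^{2k}_k(uw^{2q+1})=\Tr^{2k}_k(uw^q)\,w^{q+1}=(u_0w_0+u_1w_1)(w_0^2+w_1^2)\enspace,\]
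and Theorem~\ref{th:binom} applies.\qed
\end{proof}

\end{document}
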